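\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.18in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}

\title[A short proof of weak uniqueness]
{Weak uniqueness for the stochastic heat equation with nondegenerate
H\"older diffusion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han recently proved that the stochastic heat equation on the torus is
weakly well posed when its diffusion coefficient is bounded, bounded
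away from zero and H\"older continuous of any positive order. We give a
short proof. It rests on one estimate for the Galerkin Kolmogorov
equation: second derivatives in the direction of a point mass are
bounded uniformly in the dimension. To obtain the estimate, we split
off a single scalar component of the noise, directed along the heat
kernel, and differentiate its Gaussian density. The argument also covers
systems, for which the result had been conjectured.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\T=\R/\mathbb Z$, $H=L^2(\T;\R)$ and $S_t=e^{t\Delta}$, where
$\Delta=\partial_x^2$. This paper concerns the equation
\begin{equation}\label{eq:she}
 du=\Delta u\,dt+g(u)\,dW,\qquad u(0)=u_0,
\end{equation}
in which space-time white noise is multiplied pointwise by $g(u)$.

Mytnik and Perkins~\cite{MP} proved pathwise uniqueness on the line for
H\"older exponents above $3/4$. Below $3/4$, Mueller, Mytnik and
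Perkins~\cite{MMP} showed that even the law may fail to be unique if $g$
has a zero. When $g$ stays away from zero, Han obtained uniqueness in law
first above $2/3$~\cite{Han1} and then at every positive
exponent~\cite{Han2}. Our purpose is to give a short proof of the latter
result, which reads as follows.

\begin{theorem}[Weak well-posedness; {\cite[Theorem~1.1]{Han2}}]
\label{thm:main}
Suppose that there are constants $\beta_0>0$, $L_g<\infty$ and
$0<c_0\le C_0<\infty$ with
\[
 c_0\le|g(z)|\le C_0,\qquad |g(z)-g(z')|\le L_g|z-z'|^{\beta_0}
 \qquad(z,z'\in\R).
\]
Let $u_0\in H$ and $T>0$. Then \eqref{eq:she} has a weak mild solution
with continuous $H$-valued paths, and all such solutions have the same
law on $C([0,T];H)$.
\end{theorem}

Sections~\ref{sec:framework}--\ref{sec:closing} contain the whole proof.
Apart from basic stochastic calculus, uniqueness uses only the classical
backward equation for a finite-dimensional diffusion with smooth
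coefficients. For completeness, Section~\ref{sec:extensions} also
derives the second theorem of~\cite{Han2}.

\begin{theorem}[Drift and unbounded diffusion; {\cite[Theorem~1.2]{Han2}}]
\label{thm:ext}
Let $|g|\ge c_0>0$, and let $b:[0,T]\times\T\times\R\to\R$ be a Borel
function with $|b(t,x,z)|\le L_b(1+|z|)$. Assume either that
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $g$ is as in Theorem~\ref{thm:main} and $u_0\in H$, or that
\item $g$ is globally $\beta$-H\"older with $0<\beta\le1$, possibly
unbounded, and $u_0\in L^\infty(\T)$.
\end{enumerate}
Then weak existence and uniqueness in law on $C([0,T];H)$ hold for
\[
 du=[\Delta u+b(t,\cdot,u)]\,dt+g(u)\,dW,\qquad u(0)=u_0.
\]
\end{theorem}

\subsection{Earlier approaches to weak uniqueness}
The proof in~\cite{Han2} is a generalized coupling in the sense of Kulik
and Scheutzow~\cite{KS}. A strong drift keeps a smooth equation near the
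given solution and is then removed by a change of measure. To make this
drift cheap, the proof uses a weighted Haar factorization of the noise,
self-consistent Gaussian reference fields, and a tree expansion of each
Littlewood--Paley block of $g^2$. The depth of the expansion is of order
$\beta_0^{-2}$. None of these constructions is needed here.

We return to an older route, in which regularity for the Kolmogorov
equation gives uniqueness for the martingale problem~\cite{SV}. In
infinite dimensions this route was followed by Zambotti~\cite{Z}, by
Athreya, Bass, Gordina and Perkins~\cite{ABGP}, and by Bass and
Perkins~\cite{BP}. These works perturb Ornstein--Uhlenbeck operators, and
their hypotheses exclude a general pointwise coefficient $g(u(x))$.
Kolmogorov equations for pointwise coefficients are also used in weak
error analysis, for instance by Br\'ehier and Debussche~\cite{BD}, where
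$g$ is smooth.

Two further ideas lie behind our estimate. The first is to use
ellipticity to detach an additive part of the noise. This is a standard
device in coupling arguments; see Priola and Wang~\cite{PW}, and
\cite{Han1,Han2} for the present equation. The second is to estimate
derivatives one direction at a time, as in the partial Schauder
estimates of Dong and Kim~\cite{DK}. Closest in spirit is the work of
Krylov and Priola~\cite{KP}. For coefficients depending only on time,
they deduce dimension-free estimates from the one-dimensional heat
equation. The new step here is to detach a rank-one noise whose
direction follows the heat flow. The resulting error is localized in
space, which allows the coefficient to depend on the state.

\subsection{Beyond the scalar equation}
The method does not depend on the solution being scalar. It therefore
proves the statement proposed in
\cite[Candidate generalization~1.3]{Han2}. For exponents above $2/3$,
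systems were treated in~\cite{Han1}.

\begin{theorem}[Systems]\label{thm:systems}
Theorems~\ref{thm:main} and~\ref{thm:ext} hold for $\R^d$-valued $u$ and
$b$ and for $d$ independent white noises. Here $g$ is replaced by
$G:\R^d\to\R^{d\times d}$, and the bound $|g|\ge c_0$ by
$GG^*\ge c_0^2I_d$.
\end{theorem}

\subsection{Main ideas of the proof}
Put $a=g^2$, and let $F(t,v)$ be the expectation of a test function under
a smooth approximation of \eqref{eq:she} started from $v$. By It\^o's
formula, $F$ predicts the same expectation for an arbitrary weak
solution, up to the $L^1$ error in the coefficient multiplied by the
maximum of
\[
 \Gamma(t)=\sup_{x,v}\bigl|D^2F(t,v)[\delta_x,\delta_x]\bigr|.
\]
Uniqueness follows if $\Gamma$ is bounded in terms of ellipticity and the
H\"older norm of $a$ alone.

Adding $\theta\delta_x$ to the initial state adds, under the heat flow,
$\theta p_s(\cdot-x)$ at time $s$, where $p_s$ is the heat kernel.
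Ellipticity lets us split off an independent scalar noise in exactly
this direction, with variance rate of order $\|p_s\|_2^{-2}\asymp s^{1/2}$.
By time $s$ it has turned $\theta$ into a Gaussian variable
$\theta+\xi_s$ of variance $\sigma_s\asymp s^{3/2}$. We delete this one
component from the argument of $a$ and freeze nothing else. The rest of
the solution is then independent of $\theta$ and $\xi$.

The deletion changes the coefficient at $y$ by at most a constant times
$|\theta+\xi_s|^\beta p_s(y-x)^\beta$, where $\beta$ is the H\"older
exponent. In It\^o's formula this change is multiplied by a second
derivative of $F$, so it is controlled by $\Gamma$ itself. Two
derivatives in $\theta$ fall on the Gaussian density and produce the
factor
\[
 \sigma_s^{\beta/2-1}\int_\T p_s(y)^\beta\,dy
 \asymp s^{3\beta/4-3/2}\,s^{(1-\beta)/2}=s^{\beta/4-1}.
\]
This is integrable for every $\beta>0$, and Gronwall's inequality bounds
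$\Gamma$. We carry out the argument on Galerkin spaces, where all the
derivatives exist.

\section{Solution framework and the Galerkin equation}
\label{sec:framework}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $H$,
$\|\cdot\|_q$ for the norm of $L^q(\T)$, and $\mathsf M_h$ for
multiplication by $h$. Until Section~\ref{sec:extensions}, $g$ is as in
Theorem~\ref{thm:main}. Put $a=g^2$ and $\beta=\min(\beta_0,1)$. Since
$g$ is bounded, there is $L<\infty$ such that
\begin{equation}\label{eq:a}
 c_0^2\le a\le C_0^2,\qquad |a(z)-a(z')|\le L|z-z'|^\beta.
\end{equation}
Constants $c,C>0$ may depend on $T$ and on the constants in
\eqref{eq:a}. They never depend on the Galerkin index $N$.

\subsection{Mild solutions}
\begin{definition}[Weak mild solution]
A weak mild solution of \eqref{eq:she} is a continuous adapted $H$-valued
process $U$, defined on a filtered space
$(\Omega,\mathcal F,(\mathcal F_t),\PP)$ with a cylindrical
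$(\mathcal F_t)$-Brownian motion $W$ on $H$, for which
\begin{equation}\label{eq:mild}
 U_t=S_tu_0+\int_0^tS_{t-s}\mathsf M_{g(U_s)}\,dW_s,\qquad 0\le t\le T.
\end{equation}
\end{definition}

For a real trigonometric polynomial $\phi$, set
\begin{equation}\label{eq:M}
 M_t(\phi)=\langle U_t,\phi\rangle-\langle u_0,\phi\rangle
           -\int_0^t\langle U_s,\Delta\phi\rangle\,ds.
\end{equation}
Variation of constants in each Fourier mode shows that \eqref{eq:mild} is
equivalent to
\begin{equation}\label{eq:weak}
 M_t(\phi)=\int_0^t\langle g(U_s)\phi,dW_s\rangle
 \quad\text{for all such }\phi.
\end{equation}

\subsection{The smooth Galerkin equation}
Let $H_N$ be the space of real trigonometric polynomials of degree at
most $N$, where $N\ge1$, and let $\Pi_N$ be the orthogonal projection
onto it. The Dirichlet kernel
\[
 k_x(y)=\sum_{|j|\le N}e^{2\pi ij(y-x)}
\]
plays the part of $\delta_x$, since $\langle k_x,h\rangle=h(x)$ for
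$h\in H_N$. For a smooth function $F$ on $H_N$ and a bounded function
$\kappa$ on $\T$, define
\[
 D_x^2F=D^2F[k_x,k_x],\qquad
 Q[\kappa]=\Pi_N\mathsf M_\kappa|_{H_N}=\int_\T\kappa(y)\,k_y\otimes k_y\,dy.
\]
Then $\inf\kappa\le Q[\kappa]\le\sup\kappa$ as quadratic forms, and
\begin{equation}\label{eq:trace}
 \operatorname{tr}\bigl(Q[\kappa]D^2F\bigr)=\int_\T\kappa(y)D_y^2F\,dy.
\end{equation}

Let $a_N$ be a mollification of $a$ at scale $1/N$. It satisfies
\eqref{eq:a}, has bounded derivatives of every order, and converges
uniformly to $a$. Fix an even smooth function $\chi:\R\to[0,1]$ supported
in $[-1,1]$ with $\chi(0)=1$. Let $J=J_N$ multiply the $j$th Fourier
coefficient by $\chi(j/N)$. Thus $J_N\Pi_N=J_N$, and $J_Nv\to v$ in $H$
for every $v\in H$. Our approximating equation is
\[
 dV_t=\Delta V_t\,dt+Q[a_N(JV_t)]^{1/2}\,dB_t,\qquad V_0=v\in H_N,
\]
where $B$ is a standard Brownian motion in $H_N$. For $\phi\in H_N$ put
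\[
 f(v)=e^{i\langle v,\phi\rangle},\qquad F_N(t,v)=\E f(V_t).
\]

We use the following classical fact
(\cite[Chapter~5]{F}, \cite[Chapter~4]{K}). Suppose that the coefficients
of a finite-dimensional stochastic equation are smooth, with bounded
derivatives of every positive order, and that $f\in C_b^\infty$. Then
$\E f(V_t)$ is a $C^{1,2}$ solution of the backward equation, and all its
derivatives in $v$ are bounded and continuous for $t\le T$. This applies
here because $c_0^2\le Q[a_N(Jv)]\le C_0^2$. By \eqref{eq:trace},
\begin{equation}\label{eq:kolmogorov}
 \partial_tF_N=DF_N[\Delta v]+\frac12\int_\T a_N(Jv(y))\,D_y^2F_N\,dy,
 \qquad F_N(0,\cdot)=f.
\end{equation}
The bounds supplied by this fact depend on $N$. They serve only to
justify the calculations.

\begin{lemma}[Changing the covariance]\label{lem:ito}
Let $X$ be a continuous adapted $H_N$-valued process. Suppose that
$X_s-X_0-\int_0^s\Delta X_r\,dr$ is a martingale with quadratic
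covariation $\int_0^sQ[\kappa_r]\,dr$, where $\kappa$ is a bounded
predictable field. Then, for $t\le T$,
\[
 F_N(t-s,X_s)+\frac12\int_0^s\!\!\int_\T
 \bigl[a_N(JX_r(y))-\kappa_r(y)\bigr]D_y^2F_N(t-r,X_r)\,dy\,dr
\]
is a martingale in $s\in[0,t]$.
\end{lemma}
\begin{proof}
Apply It\^o's formula and use \eqref{eq:trace} and
\eqref{eq:kolmogorov}. The stochastic integral is a true martingale
because $DF_N$ and $\kappa$ are bounded.
\end{proof}

\section{A dimension-free bound on second derivatives}
\label{sec:bound}

\subsection{Main result}
\begin{proposition}[Uniform bound in point-mass directions]
\label{prop:bound}
For all $N\ge1$, $\phi\in H_N$ and $0\le t\le T$,
\[
 \Gamma(t):=\sup_{x\in\T,\ v\in H_N}|D_x^2F_N(t,v)|\le C\|\phi\|_\infty^2.
\]
\end{proposition}

The proof needs two estimates on the truncated heat kernel. They express
that it is a bump of mass about one and width about
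$\ell_s=\max(\sqrt s,1/N)$. The filter $J$ was introduced to make the
second estimate true.

\begin{lemma}[Size of the truncated heat kernel]\label{lem:kernel}
For $x\in\T$ and $0\le s\le T$, the function $\psi_s=S_sk_x$ satisfies
\[
 1\le\|\psi_s\|_2^2\le C\ell_s^{-1},\qquad
 \int_\T|J\psi_s(y)|^\beta\,dy\le C\ell_s^{1-\beta}.
\]
\end{lemma}

\subsection{Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The first estimate follows from
\[
 1\le\|\psi_s\|_2^2=\sum_{|j|\le N}e^{-8\pi^2j^2s}
 \le\min\bigl(3N,\,1+(8\pi s)^{-1/2}\bigr).
\]
For the second, take $x=0$ and write $\ell=\ell_s$. The $j$th Fourier
coefficient of $J\psi_s$ is $w(\ell j)$, where
\[
 w(\zeta)=\chi(\alpha_1\zeta)e^{-4\pi^2\alpha_2\zeta^2},\qquad
 \alpha_1=(N\ell)^{-1},\quad\alpha_2=s\ell^{-2}.
\]
Both parameters lie in $[0,1]$ and at least one equals $1$. Hence $w$
ranges over a bounded subset of the Schwartz space, and so does its
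inverse Fourier transform $\check w$. Poisson summation gives
$J\psi_s(y)=\ell^{-1}\sum_{n\in\mathbb Z}\check w((y+n)/\ell)$. Since
$z\mapsto|z|^\beta$ is subadditive,
\[
 \int_\T|J\psi_s|^\beta\,dy\le\ell^{1-\beta}\int_\R|\check w(z)|^\beta\,dz
 \le C\ell^{1-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Fix $t\le T$, $x\in\T$ and $v\in H_N$. Write $F=F_N$ and $\psi_s=S_sk_x$.

\smallskip
\noindent\emph{1. Split off a scalar noise along $\psi_s$.}
Put $\nu_s=c_0^2/(2\|\psi_s\|_2^2)$. The operator
$\nu_s\psi_s\otimes\psi_s$ is $c_0^2/2$ times an orthogonal projection, so
\[
 Q[a_N(Jz)]-\nu_s\psi_s\otimes\psi_s\ge c_0^2/2\qquad(z\in H_N).
\]
The square root of the left side is therefore Lipschitz in $z$, uniformly
in $s$. Let $Z$ be the solution of
\[
 dZ_s=\Delta Z_s\,ds+
 \bigl(Q[a_N(JZ_s)]-\nu_s\psi_s\otimes\psi_s\bigr)^{1/2}dB_s,
 \qquad Z_0=v.
\]
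Take a real Brownian motion $B'$ independent of $B$, and set
\[
 \xi_s=\int_0^s\sqrt{\nu_r}\,dB_r',\qquad
 X_s^\theta=Z_s+(\theta+\xi_s)\psi_s\quad(\theta\in\R).
\]
The process $Z$ does not depend on $\theta$ and is independent of $\xi$.
The variable $\xi_s$ is centered Gaussian. By Lemma~\ref{lem:kernel} and
the bound $\ell_r\ge\ell_s/2$ for $r\ge s/2$, its variance satisfies
\begin{equation}\label{eq:variance}
 \sigma_s=\int_0^s\nu_r\,dr\ge c\int_{s/2}^s\ell_r\,dr\ge c\,s\ell_s.
\end{equation}

\smallskip
\noindent\emph{2. Represent $F$ along the line $v+\theta k_x$.}
The process $X^\theta$ starts from $v+\theta k_x$. Its drift is
$\Delta X^\theta$, because $\partial_s\psi_s=\Delta\psi_s$. The
covariance rates of its two noises add up to $Q[a_N(JZ_s)]$. Apply
Lemma~\ref{lem:ito} with $\kappa_s=a_N(JZ_s)$ and take expectations. By
the independence of $Z$ and $\xi$,
\begin{equation}\label{eq:representation}
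 F(t,v+\theta k_x)=\E f(X_t^\theta)+\int_0^t\E\,\mathcal R_s(\theta+\xi_s)\,ds,
\end{equation}
where $\mathcal R_s$ is the deterministic function
\[
 \mathcal R_s(\eta)=\frac12\,\E\int_\T
 \bigl[a_N\bigl(JZ_s(y)+\eta J\psi_s(y)\bigr)-a_N\bigl(JZ_s(y)\bigr)\bigr]
 D_y^2F(t-s,Z_s+\eta\psi_s)\,dy.
\]
The H\"older bound on $a_N$ and Lemma~\ref{lem:kernel} give
\begin{equation}\label{eq:remainder}
 |\mathcal R_s(\eta)|\le C|\eta|^\beta\,\ell_s^{1-\beta}\,\Gamma(t-s).
\end{equation}

\smallskip
\noindent\emph{3. Differentiate twice at $\theta=0$.}
For fixed $N$, the functions $\mathcal R_s$, $\mathcal R_s'$ and
$\mathcal R_s''$ are bounded uniformly in $s$. We may therefore
differentiate \eqref{eq:representation} under the integral. The left side
gives $D_x^2F(t,v)$. The first term on the right gives
$-\langle\psi_t,\phi\rangle^2\,\E f(X_t^0)$, and
$|\langle\psi_t,\phi\rangle|=|S_t\phi(x)|\le\|\phi\|_\infty$.

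In the last term we put both derivatives on the Gaussian density. With
$\mathcal N$ a standard normal variable and $s>0$,
\[
 \partial_\theta^2\,\E\,\mathcal R_s(\theta+\xi_s)\big|_{\theta=0}
 =\sigma_s^{-1}\,\E\bigl[(\mathcal N^2-1)\,
        \mathcal R_s(\sqrt{\sigma_s}\,\mathcal N)\bigr].
\]
By \eqref{eq:remainder}, the modulus of this quantity is at most
$C\sigma_s^{\beta/2-1}\ell_s^{1-\beta}\Gamma(t-s)$. Now
\eqref{eq:variance} and $\ell_s\ge\sqrt s$ show that
\[
 \sigma_s^{\beta/2-1}\ell_s^{1-\beta}
 \le Cs^{\beta/2-1}\ell_s^{-\beta/2}\le Cs^{\beta/4-1}.
\]
Taking the supremum over $x$ and $v$, we obtain
\begin{equation}\label{eq:volterra}
 \Gamma(t)\le\|\phi\|_\infty^2+C\int_0^ts^{\beta/4-1}\,\Gamma(t-s)\,ds.
\end{equation}

\smallskip
\noindent\emph{4. Absorb the integral.}
For $\lambda>0$, the number
$\Gamma_\lambda=\sup_{t\le T}e^{-\lambda t}\Gamma(t)$ is finite because
$D^2F_N$ is bounded. By \eqref{eq:volterra},
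$\Gamma_\lambda\le\|\phi\|_\infty^2+C\lambda^{-\beta/4}\Gamma_\lambda$.
Choose $\lambda$, independently of $N$, so that
$C\lambda^{-\beta/4}\le1/2$. Then
$\Gamma(t)\le2e^{\lambda T}\|\phi\|_\infty^2$.
\end{proof}

\section{Comparing laws and proving the main theorem}
\label{sec:closing}

\subsection{The uniqueness argument}
The functions $F_N$ are built without reference to any solution. The next
result shows that they determine the transitions of every solution.

\begin{proposition}[Galerkin approximation of transitions]
\label{prop:comparison}
Let $U$ be a weak mild solution, $\phi$ a real trigonometric polynomial,
and $0\le s<t\le T$. Then
\begin{equation}\label{eq:comparison}
 \lim_{N\to\infty}\E\,\Bigl|\E\bigl[e^{i\langle U_t,\phi\rangle}
       \mid\mathcal F_s\bigr]-F_N(t-s,\Pi_NU_s)\Bigr|=0.
\end{equation}
\end{proposition}
\begin{proof}
Take $N$ so large that $\phi\in H_N$. By \eqref{eq:weak}, the process
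$X=\Pi_NU$ satisfies the hypothesis of Lemma~\ref{lem:ito} with
$\kappa_r=a(U_r)$. That lemma and Proposition~\ref{prop:bound} bound the
expectation in \eqref{eq:comparison} by
\[
 C\|\phi\|_\infty^2\,\E\int_0^T\|a_N(J_NU_r)-a(U_r)\|_1\,dr.
\]
The integrand is at most $C_0^2$. It is also at most
$\|a_N-a\|_\infty+L\|J_NU_r-U_r\|_2^\beta$, which tends to zero.
Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (uniqueness)]
Let $U$ and $\widetilde U$ be two solutions from $u_0$, and let
$0=t_0<\dots<t_n\le T$. We show by induction on $n$ that they have the
same joint law at these times. For $n=0$ this is clear.

Given real trigonometric polynomials $\phi_0,\dots,\phi_n$, put
$\Psi=\exp(i\sum_{j<n}\langle U_{t_j},\phi_j\rangle)$ and construct $F_N$
from $\phi_n$. Proposition~\ref{prop:comparison} gives
\begin{equation}\label{eq:induction}
 \E\bigl[\Psi e^{i\langle U_{t_n},\phi_n\rangle}\bigr]
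 =\lim_{N\to\infty}\E\bigl[\Psi\,F_N(t_n-t_{n-1},\Pi_NU_{t_{n-1}})\bigr].
\end{equation}
By the induction hypothesis, the right side is the same for $U$ and
$\widetilde U$. The two joint characteristic functions thus agree on a
dense subspace of $H^{n+1}$, and the joint laws coincide. Since
finite-dimensional distributions determine a law on $C([0,T];H)$,
uniqueness follows.
\end{proof}

\subsection{Existence}\label{sec:existence}
Weak existence is classical~\cite{GG,DZ}. We recall the compactness
argument. For a predictable field $h$, put
\[
 I_h(t,x)=\int_0^t\langle p_{t-s}(x-\cdot)h_s,dW_s\rangle.
\]
For $z=(t,x)$ and $z'=(t',x')$ in $[0,T]\times\T$, let
$K_s=p_{t-s}(x-\cdot)-p_{t'-s}(x'-\cdot)$, with $p_r=0$ for $r\le0$.
Parseval's identity gives the standard bound~\cite[Chapter~3]{W}
\begin{equation}\label{eq:increments}
 \int_0^T\|K_s\|_2^2\,ds\le C|z-z'|^{1/2}.
\end{equation}
By the Burkholder--Davis--Gundy (BDG) inequality and Kolmogorov's
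criterion, it implies
\begin{equation}\label{eq:holder}
 \E\|I_h\|_{C^{1/8}([0,T]\times\T)}^{20}
 \le C\sup_{s\le T}\E\|h_s\|_\infty^{20}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (existence)]
Define $U^n$ successively on intervals of length $1/n$ by
\begin{equation}\label{eq:delay}
 U_t^n=S_tu_0+I_{h^n}(t,\cdot),\qquad h_s^n=g\bigl(U^n_{(s-1/n)^+}\bigr).
\end{equation}
By \eqref{eq:holder}, the laws of $U^n$ are tight on $C([0,T];H)$. Let
$U$ be a subsequential limit in law. For $U^n$, the functional
\eqref{eq:M} is a martingale with bracket
$\int_0^t\|h_s^n\phi\|_2^2\,ds$, and its fourth moments are bounded
uniformly in $n$. The map $v\mapsto g(v)$ is continuous on $H$. It follows
that for $U$, in its own filtration, $M(\phi)$ is a continuous martingale
with bracket $\int_0^t\|g(U_s)\phi\|_2^2\,ds$.

The It\^o isometry then defines $\int\langle\Phi_s,dM_s\rangle$ for
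predictable $\Phi$ with $\E\int_0^T\|g(U_s)\Phi_s\|_2^2\,ds<\infty$. For
$h\in H$ put $W_t(h)=\int_0^t\langle h/g(U_s),dM_s\rangle$. This
martingale has bracket $t\|h\|_2^2$, so $W$ is a cylindrical Brownian
motion by L\'evy's theorem. It satisfies \eqref{eq:weak} by construction.
\end{proof}

\section{Extensions: unbounded diffusion, drift and systems}
\label{sec:extensions}
The passage from Theorem~\ref{thm:main} to Theorem~\ref{thm:ext} is by
localization and Girsanov's theorem, as in \cite[Section~8]{Han2}.
Constants may now also depend on $u_0$ and $L_b$. For a solution $U$ and
an integer $n>\|u_0\|_2$, let $\rho_n=\inf\{t:\|U_t\|_2\ge n\}$. By
continuity of paths, $\rho_n>T$ for all large $n$, almost surely.

\subsection{Unbounded diffusion}
\begin{proof}[Proof of Theorem~\ref{thm:ext}(ii) for $b=0$]
The case $\beta=1$ is the classical Lipschitz theory
\cite[Chapter~7]{DZ}. Let $\beta<1$, so that $|g(z)|\le C(1+|z|^\beta)$.

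\smallskip
\noindent\emph{1. Existence.}
For the scheme \eqref{eq:delay}, let $m_n$ be the left side of
\eqref{eq:holder} with $h=h^n$. Induction over the intervals shows that
$m_n$ is finite. Since $u_0$ is bounded, \eqref{eq:holder} and Jensen's
inequality give $m_n\le C(1+m_n^\beta)$. Hence $\sup_nm_n<\infty$, and the
argument of Section~\ref{sec:existence} applies.

\smallskip
\noindent\emph{2. Every solution is bounded.}
Let $U$ be a solution, and put $h_s=g(U_s)\mathbf1_{\{s\le\rho_n\}}$ and
$q=2/(1-\beta)$. The norm $\|h_s\|_{2/\beta}$ is bounded by a constant
depending on $n$, so $\|K_sh_s\|_2\le C_n\|K_s\|_q$. Moreover
$\int_0^T\|K_s\|_{2q}^2\,ds\le C$, because
$\|p_r\|_{2q}^2\le Cr^{-1+1/(2q)}$. Interpolation with
\eqref{eq:increments} gives
$\int_0^T\|K_s\|_q^2\,ds\le C|z-z'|^\alpha$ for some $\alpha>0$. By BDG
and Kolmogorov's criterion, $I_h$ has a jointly continuous version.
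Letting $n\to\infty$, we see that $U_t-S_tu_0$ is jointly continuous on
$[0,T]\times\T$. The stopping times
$\tau_n=\inf\{t:\|U_t-S_tu_0\|_\infty\ge n\}$ therefore satisfy
$\PP(\tau_n<T)\to0$.

\smallskip
\noindent\emph{3. Uniqueness.}
Let $g^{(n)}$ be $g$ composed with the nearest-point projection onto
$\{|z|\le n+\|u_0\|_\infty\}$. It satisfies the hypotheses of
Theorem~\ref{thm:main}, and $g^{(n)}(U)=g(U)$ up to time $\tau_n$.
Construct $F_N$ from $g^{(n)}$, and repeat the proof of
Proposition~\ref{prop:comparison} with the martingale of
Lemma~\ref{lem:ito} stopped at $\tau_n$. Since $|F_N|\le1$, the
expectation in \eqref{eq:comparison} has upper limit at most
$4\PP(\tau_n<T)$. For two solutions, the left sides of
\eqref{eq:induction} then differ by at most four times the sum of their
exit probabilities. Letting $n\to\infty$ completes the induction step.
\end{proof}

\subsection{Measurable drift}
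\begin{proof}[Proof of Theorem~\ref{thm:ext}]
In both cases $g$ has at most linear growth, and the drift-free equation
has a solution with a unique law $\mu$. Let $(U,W)$ be a solution with
drift $\epsilon b$, where $\epsilon\in\{0,1\}$. Put
\[
 \vartheta_t=(1-2\epsilon)\frac{b(t,\cdot,U_t)}{g(U_t)},\qquad
 \mathcal E_t=\exp\Bigl(\int_0^t\langle\vartheta_s,dW_s\rangle
                 -\frac12\int_0^t\|\vartheta_s\|_2^2\,ds\Bigr),
\]
and note that $\|\vartheta_t\|_2\le C(1+\|U_t\|_2)$.

\smallskip
\noindent\emph{1. The density has mean one.}
By Novikov's criterion, $\QQ_n=\mathcal E_{T\wedge\rho_n}\PP$ is a
probability measure. Under $\QQ_n$, the process $U$ solves the equation
with drift $(1-\epsilon)b$ up to time $\rho_n$. Since
$\|S_r\mathsf M_h\|_{\mathrm{HS}}^2\le Cr^{-1/2}\|h\|_2^2$, the bounded
function $m(t)=\E_{\QQ_n}[\mathbf1_{\{t\le\rho_n\}}\|U_t\|_2^2]$ satisfies
\[
 m(t)\le C+C\int_0^t(t-s)^{-1/2}m(s)\,ds.
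\]
As with \eqref{eq:volterra}, this gives $m\le C$ uniformly in $n$. Hence
\[
 \E\bigl[\mathcal E_{T\wedge\rho_n}\log\mathcal E_{T\wedge\rho_n}\bigr]
 =\frac12\,\E_{\QQ_n}\int_0^{T\wedge\rho_n}\|\vartheta_s\|_2^2\,ds\le C.
\]
The stopped densities are thus uniformly integrable, and
$\E\mathcal E_T=1$. Under $\QQ=\mathcal E_T\PP$, the process $U$ solves
the equation with drift $(1-\epsilon)b$ and noise
$W-\int_0^\cdot\vartheta_s\,ds$. Taking $\epsilon=0$ proves existence.

\smallskip
\noindent\emph{2. The law is determined.}
Take $\epsilon=1$. Under $\QQ$ the law of $U$ is $\mu$, and with $M$ as in
\eqref{eq:M},
\[
 \frac{d\PP}{d\QQ}=\exp\Bigl(
 \int_0^T\Bigl\langle\frac{b(s,\cdot,U_s)}{g(U_s)^2},dM_s\Bigr\rangle
 -\frac12\int_0^T\|\vartheta_s\|_2^2\,ds\Bigr).
\]
Each $M(\phi)$ is a function of the path of $U$. The stochastic integral
can therefore be constructed on the canonical space $(C([0,T];H),\mu)$,
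as a limit in probability of integrals of simple integrands. Thus
$d\PP/d\QQ=\mathcal D(U)$ for a Borel function $\mathcal D$ depending
only on $\mu$, $b$ and $g$. The law of $U$ under $\PP$ is
$\mathcal D\mu$.
\end{proof}

\subsection{Systems}
\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Let $H$ and $H_N$ consist of $\R^d$-valued functions, and put $a=GG^*$.
Then \eqref{eq:a} holds in the matrix sense when $G$ is bounded and
H\"older continuous. With $(e_i)$ the standard basis of $\R^d$, let
$D_y^2F$ be the matrix $(D^2F[k_ye_i,k_ye_j])_{i,j}$. Read each product
$\kappa(y)D_y^2F$ as the trace of a matrix product. Then
\eqref{eq:trace}, \eqref{eq:kolmogorov} and Lemma~\ref{lem:ito} are
unchanged. Define
\[
 \Gamma(t)=\sup_{x,\,v,\,|e|=1}\bigl|D^2F_N(t,v)[k_xe,k_xe]\bigr|.
\]
Diagonalizing a real symmetric matrix $A$ shows that
$|\operatorname{tr}(AD_y^2F_N(t,v))|\le d\,\|A\|_{\mathrm{op}}\Gamma(t)$.
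The proof of Proposition~\ref{prop:bound} now applies with
$\psi_s=(S_sk_x)e$ and the line $v+\theta k_xe$. In the remaining
arguments, replace $g\phi$, $h/g$, $b/g$ and $b/g^2$ by $G^*\phi$,
$(G^*)^{-1}h$, $G^{-1}b$ and $a^{-1}b$, respectively. These are the only
changes, since $\|G^{-1}\|_{\mathrm{op}}\le c_0^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGP} S.~R. Athreya, R.~F. Bass, M.~Gordina and E.~A. Perkins,
\emph{Infinite dimensional stochastic differential equations of
Ornstein--Uhlenbeck type}, Stochastic Process. Appl. \textbf{116} (2006),
381--406.

\bibitem{BP} R.~F. Bass and E.~A. Perkins,
\emph{Uniqueness in law for parabolic SPDEs and infinite-dimensional
SDEs}, Electron. J. Probab. \textbf{17} (2012); arXiv:1102.5257.

\bibitem{BD} C.-E. Br\'ehier and A.~Debussche,
\emph{Kolmogorov equations and weak order analysis for SPDEs with
nonlinear diffusion coefficient}, J. Math. Pures Appl. \textbf{119}
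(2018), 193--254.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk,
\emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge
University Press, 2014.

\bibitem{DK} H.~Dong and S.~Kim,
\emph{Partial Schauder estimates for second-order elliptic and parabolic
equations}, Calc. Var. Partial Differential Equations \textbf{40} (2011),
481--500.

\bibitem{F} A.~Friedman,
\emph{Stochastic Differential Equations and Applications}, Vol.~1,
Academic Press, 1975.

\bibitem{GG} D.~Gatarek and B.~Goldys,
\emph{On weak solutions of stochastic equations in Hilbert spaces},
Stochastics Stochastics Rep. \textbf{46} (1994), 41--51.

\bibitem{Han1} Y.~Han,
\emph{Stochastic heat equation with nondegenerate H\"older diffusion
coefficient: uniqueness below the three-fourth threshold},
arXiv:2608.01279 (2026).

\bibitem{Han2} Y.~Han,
\emph{Weak uniqueness for the stochastic heat equation with nondegenerate
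diffusion: the full H\"older regime}, arXiv:2611.07310 (2026).

\bibitem{KP} N.~V. Krylov and E.~Priola,
\emph{Poisson stochastic process and basic Schauder and Sobolev estimates
in the theory of parabolic equations}, Arch. Ration. Mech. Anal.
\textbf{225} (2017), 1089--1126.

\bibitem{KS} A.~Kulik and M.~Scheutzow,
\emph{Well-posedness, stability and sensitivities for stochastic delay
equations: a generalized coupling approach}, Ann. Probab. \textbf{48}
(2020), 3041--3076.

\bibitem{K} H.~Kunita,
\emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge
University Press, 1990.

\bibitem{MMP} C.~Mueller, L.~Mytnik and E.~Perkins,
\emph{Nonuniqueness for a parabolic SPDE with
$\frac34-\varepsilon$-H\"older diffusion coefficients}, Ann. Probab.
\textbf{42} (2014), 2032--2112.

\bibitem{MP} L.~Mytnik and E.~Perkins,
\emph{Pathwise uniqueness for stochastic heat equations with H\"older
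continuous coefficients: the white noise case}, Probab. Theory Related
Fields \textbf{149} (2011), 1--96.

\bibitem{PW} E.~Priola and F.-Y. Wang,
\emph{Gradient estimates for diffusion semigroups with singular
coefficients}, J. Funct. Anal. \textbf{236} (2006), 244--264.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan,
\emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{W} J.~B. Walsh,
\emph{An introduction to stochastic partial differential equations},
Lecture Notes in Math. \textbf{1180}, Springer, 1986, 265--439.

\bibitem{Z} L.~Zambotti,
\emph{An analytic approach to existence and uniqueness for martingale
problems in infinite dimensions}, Probab. Theory Related Fields
\textbf{118} (2000), 147--168.

\end{thebibliography}
\end{document}
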